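\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\BStree}{\BS|_{\operatorname{Tree}}}
\newcommand{\mflim}{\mathsf{lim}}
\newcommand{\lpo}{\mathsf{LPO}}
\newcommand{\CN}{\mathsf{C}_{\N}}
\newcommand{\UC}{\mathsf{UC}_{\N^\N}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leW}{<_{\mathrm{W}}}
\newcommand{\nleqW}{\nleq_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\cat}{{}^\frown}
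\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\coded}[2]{{#1}\text{-}{#2}}

\title{The gap between finding bad sequences\\ and finding descending sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goh, Pauly and Valenti proved that the problem $\BS$ of finding a bad sequence in a non-well quasi-order is not Weihrauch reducible to the problem $\DS$ of finding a descending sequence in an ill-founded linear order. We determine by how much the reduction fails. We show that $\BS$ is not reducible to the jump $\DS'$, and that it is not reducible to $\DS$ even if its instances may be divided into finitely many classes, each with its own reduction. Both results are optimal: $\BS$ is reducible to $\DS''$, to $\DS'$ using two classes, and to $\DS$ using countably many. It follows that $\BS$ and $\DS$ are computably equivalent and have the same parallelization. They differ for $\bD^0_k$-presented orders, for every $k$, but not for $\bD^1_1$-presented orders. We also show that $\DS$ can find an infinite antichain in any tree of infinite width, which answers a question of the same authors.
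\end{abstract}

\tableofcontents

\section{Introduction}

A sequence $(q_n)_n$ in a quasi-order is \emph{bad} if $q_i\not\le q_j$ whenever $i<j$, and a \emph{well quasi-order} (wqo) is a quasi-order without infinite bad sequences. In a linear order the bad sequences are the strictly descending ones, so wqo's generalize well-orders. We ask whether the general property is computationally harder to refute than the special one. That is, we compare the following problems under Weihrauch reducibility:
\begin{itemize}
\item $\DS$, whose instances are the countable ill-founded linear orders, and whose solutions are their infinite descending sequences;
\item $\BS$, whose instances are the countable non-wqo's, and whose solutions are their infinite bad sequences.
\end{itemize}

These problems were introduced by Goh, Pauly and Valenti \cite{GPV21}, who stated that they are equivalent. After Kihara found a gap in the proof, they showed that in fact $\DS\leW\BS$, by separating the first-order parts \cite[Theorem 3.1]{GPV25}. They also showed that the two problems have the same finitary and deterministic parts. To our knowledge, no stronger separation has been obtained since. They left open whether the consequences of the mistaken claim for $\bD^0_k$- and $\bD^1_1$-presented orders are true, and whether the restriction $\BStree$ of $\BS$ to trees reduces to $\DS$.

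There are two standard ways to measure the failure of a reduction. One is to strengthen the target by taking jumps. The other is to allow discrete advice, as in \cite{Ziegler}. Say that $f$ is \emph{$\kappa$-piecewise reducible} to $g$ if the domain of $f$ is the union of at most $\kappa$ sets $X$ such that $f|_X\leqW g$. The sets $X$ may be arbitrary. Our main result settles every combination of the two.

\begin{theorem}\label{thm:main}
The least cardinal $\kappa$ such that $\BS$ is $\kappa$-piecewise reducible to the $n$-th jump $\DS^{(n)}$ is
\[
\kappa_n=\begin{cases}\aleph_0&\text{if } n=0,\\ 2&\text{if } n=1,\\ 1&\text{if } n\ge 2.\end{cases}
\]
The lower bounds hold even for continuous reductions.
\end{theorem}

In this notation, the separation $\DS\leW\BS$ of \cite{GPV25} says that $\kappa_0\geq 2$.

The paper is arranged as follows. Section~\ref{sec:background} fixes notation. In Section~\ref{sec:jump} we prove that $\BS\nleqW\DS'$ (Theorem~\ref{thm:jump}), and in Section~\ref{sec:advice} that $\kappa_0$ is infinite (Theorem~\ref{thm:advice}). The three matching upper bounds come from a single construction, given in Section~\ref{sec:upper} (Theorem~\ref{thm:upper}).

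Section~\ref{sec:products} draws consequences. We obtain $\BS\leqW\DS\times\DS\times\mflim$, and hence $\widehat{\BS}\equivW\widehat{\DS}$. We also decide the statements of \cite{GPV21} that were affected by the error: the equivalence of $\BS$ and $\DS$ fails for $\bD^0_k$-presented orders for every $k$, and holds for $\bD^1_1$-presented orders (Corollary~\ref{cor:coded}).

Lastly, in Section~\ref{sec:trees} we show that $\BStree\leW\DS$ (Theorem~\ref{thm:trees}), answering \cite[Open Question 8.11]{GPV25}.

\section{Background}\label{sec:background}

We follow \cite{BGP} for Weihrauch reducibility $\leqW$, the parallel product $\times$, the compositional product $*$, the finite and infinite parallelizations $f^*$ and $\widehat f$, and the problems $\lpo$, $\CN$, $\mflim$ and $\UC$. Continuous reducibility $\leqW^*$ is reducibility relative to some oracle. The \emph{jump} $f'$ is the problem $f$ with instances given by sequences converging to a name. We use that $\mflim\leqW\DS$ and that, for $f\in\{\DS,\BS\}$,
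\[ f^{(n)}\equivW f*\mflim^{[n]}\equivW \coded{\bD^0_{n+1}}{f}; \]
see \cite[\S2, Theorems 4.16 and 5.3]{GPV21}. Here $\mflim^{[n]}$ is the $n$-fold compositional product of $\mflim$, and $\coded{\boldsymbol\Gamma}{f}$ is the version of $f$ in which the order is given by a $\boldsymbol\Gamma$-code. Thus a reduction to $\DS^{(n)}$ is a reduction to $\DS$ in which both functionals may use the $n$-th Turing jump of the instance.

Orders are named by their characteristic functions. By \cite[Proposition 2.2]{GPV25} and a renaming of elements, we may assume that instances of $\BS$ are partial orders on $\N$. We write $\up X$ for the upward closure of a set or element $X$. We use freely that a finite union of wqo's is a wqo. We also use the following observation: if for every $i$ we have $a_i\not\le a_j$ for almost all $j$, then a greedy search extracts an infinite bad subsequence of $(a_i)_i$.

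In the Kleene--Brouwer order on $\N^{<\N}$, $\sigma<_{\mathrm{KB}}\tau$ means that $\sigma$ properly extends $\tau$ or lies to its left. A c.e.\ set of strings, so ordered, has a uniformly computable copy: tag each string with the stage at which it is enumerated. We write $f[k]$ for the prefix of $f$ of length $k$. The next fact is standard.

\begin{lemma}\label{lem:KB}
Let $(\tau_i)_i$ be an infinite $<_{\mathrm{KB}}$-descending sequence in a tree. The tree has an infinite path $f$ such that, for each $k$, almost all $\tau_i$ properly extend $f[k]$. Each $\tau_i$ is a prefix of $f$ or lies to the right of $f$.
\end{lemma}
\begin{proof}
Once the $\tau_i$ properly extend $f[k]$, the values $\tau_i(k)$ are non-increasing. Let $f(k)$ be their limit. A term to the left of $f$ would be smaller than almost all later terms.
\end{proof}

We say that $(\tau_i)_i$ \emph{converges} to $f$. We shall build trees by \emph{listing} nodes, each after its prefixes, and by \emph{cancelling} some of them later; both events are c.e. Fix a coding of strings in which extensions have larger codes. The \emph{trimmed tree} consists of those $\tau$ which, at some stage larger than the code of $\tau$, have been listed and have no cancelled prefix. It is a c.e.\ tree, and it contains only finitely many extensions of each cancelled node. Hence its infinite paths are exactly the sequences whose prefixes are all listed and never cancelled.

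For the lower bounds we work with a slightly weakened form of continuous reduction.

\begin{definition}
A \emph{solver} is a pair $(\Phi,\Psi)$ of functionals computable relative to some oracle. It \emph{succeeds} on a partial order $P$ if
\begin{enumerate}
\item $\Phi(P)$ is a linear order;
\item for every infinite descending sequence $d$ in $\Phi(P)$, the output $\Psi(P,d)$ is either an infinite bad sequence in $P$ or nowhere defined; and
\item the first alternative holds for at least one $d$.
\end{enumerate}
\end{definition}

Our finite partial orders have domains $\{0,\dots,n-1\}$. We write $P[n]$ for the restriction of $P$ to this set, and say that $P$ \emph{extends} $P[n]$. Fix a solver, and let $F$ be a finite partial order with $n$ elements. Run $\Phi$ for $n$ steps on $F$, and let $L_F$ be the linear order described on the longest initial segment of $\{0,\dots,n-1\}$ on which the output does describe one. For a finite descending sequence $\alpha$ in $L_F$, let $\out_F(\alpha)$ be the set of elements of $F$ which $\Psi(F,\alpha)$ produces as terms of its output within $n$ steps. Both $L_F$ and $\out_F(\alpha)$ can only grow when $F$ and $\alpha$ are extended. Put $L_P=\bigcup_n L_{P[n]}$.

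Suppose that the solver succeeds on $P$, so that $L_P=\Phi(P)$. Let $I_P$ be the \emph{ill-founded part} of $L_P$, that is, the final segment of elements from which an infinite descending sequence starts. If $\alpha$ has its terms in $I_P$, then it extends to an infinite descending sequence. Consequently,
\begin{equation}\label{eq:safe}
\text{if all terms of $\alpha$ are in $I_P$, then } P\setminus\up\out_{P[n]}(\alpha)\text{ is not a wqo.}
\end{equation}
Moreover, there is a non-empty such $\alpha$ with $\out_{P[n]}(\alpha)\neq\emptyset$ for all large $n$.

\section{Separating $\BS$ and $\DS'$}\label{sec:jump}

\begin{theorem}\label{thm:jump}
$\BS\nleqW^*\DS'$.
\end{theorem}

A \emph{pseudo-tree} is a partial order with least element $0$ in which the predecessors of each element form a chain. We first show that pseudo-trees already separate $\BS$ from $\DS$. We then gain the jump by an inversion lemma that exploits their shape.

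\begin{proposition}\label{prop:pseudo}
No solver succeeds on all non-wqo pseudo-trees.
\end{proposition}

Until the proposition is proved, assume that some solver does so, and let $z$ be its oracle.

The \emph{leaves} of a finite pseudo-tree $F$ are its maximal elements. A finite or infinite pseudo-tree $G$ extending $F$ \emph{lengthens} $F$ if every new element is above a leaf of $F$, and the elements above each leaf of $F$ form a chain. If $G$ is finite, then its leaves correspond bijectively to those of $F$.

Say that $\alpha$ \emph{hits} $v$ in $F$ if some element of $\out_F(\alpha)$ is comparable with $v$. For $x\in L_F$, write $\alpha\ge x$ if $\alpha$ is a finite descending sequence all of whose terms are $\geq x$. A leaf of $F$ is \emph{$x$-high} if it is hit in $F$ by some $\alpha\geq x$, and \emph{$x$-low} otherwise. The key point is that leaves which can be hit separately above $x$ can be hit simultaneously above $x$.

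\begin{lemma}\label{lem:cover}
Let $F$ be a finite pseudo-tree, let $x\in L_F$, and suppose that the set $H$ of $x$-high leaves of $F$ is non-empty. Then there are a finite lengthening $G$ of $F$ and a single $\alpha\geq x$ which hits every element of $H$ in $G$.
\end{lemma}
\begin{proof}
Let $Q$ be any pseudo-tree on $\N$ that lengthens $F$. For $y\geq x$ in $L_Q$, define
\[ \mathcal S_y=\{A\subseteq H: \text{for some $n$, some $\alpha\geq y$ hits all elements of $A$ in $Q[n]$}\}. \]
We have $\emptyset\in\mathcal S_y$, and $y\geq y'$ implies $\mathcal S_y\subseteq\mathcal S_{y'}$. Call $v\in H$ an \emph{apex} of $\mathcal S_y$ if $A\in\mathcal S_y$ always implies $A\cup\{v\}\in\mathcal S_y$. Let $j(Q)$ be the numerically least $v\in H$ which is not an apex of $\mathcal S_y$ for any $y\geq x$. If there is none, let $j(Q)$ be the numerically least element of $H$.

For $e\in\N$ and $v\in H$, consider the statement that $\varphi^z_e$ names a pseudo-tree $Q$ on $\N$ which lengthens $F$ and satisfies $j(Q)=v$. It is arithmetical in $z$, hence $\Sigma^1_1$ in $z$. So there are uniformly $z$-computable infinite linear orders $K_{e,v}$ such that $K_{e,v}$ is ill-founded exactly when the statement is true. Let $Q_e$ be the pseudo-tree on $\N$ obtained from $F$ by placing a copy of $K_{e,v}$ above $v$, for each $v\in H$. By the recursion theorem, fix $e$ such that $\varphi_e^z$ names $Q_e$. Write $Q=Q_e$ and $j=j(Q)$, and let $K$ be the chain placed above $j$. Then $K$ is ill-founded, while $Q\setminus K$ is a wqo. In particular, the solver succeeds on $Q$.

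We first note that $x\notin I_Q$. Indeed, as $j$ is $x$-high, some $\alpha\geq x$ satisfies $K\subseteq\up\out_F(\alpha)$. By \eqref{eq:safe}, some term of $\alpha$ is outside $I_Q$, and then so is $x$.

Since $H$ is finite, we may choose $y\in I_Q$ such that $\mathcal S_{y'}\subseteq\mathcal S_y$ for all $y'\in I_Q$. We claim that $j$ is an apex of $\mathcal S_y$. Let $A\in\mathcal S_y$. If $A\ne\emptyset$, extend a witness $\alpha\geq y$ to an infinite descending sequence $d$. Then $\Psi(Q,d)$ is somewhere defined, so it is an infinite bad sequence. If $A=\emptyset$, take any $d$ for which $\Psi(Q,d)$ is an infinite bad sequence. In both cases $\Psi(Q,d)$ meets $K$. Hence a long enough prefix of $d$ hits all elements of $A\cup\{j\}$ in some $Q[n]$. The last term $y'$ of this prefix is in $I_Q$, so $A\cup\{j\}\in\mathcal S_{y'}\subseteq\mathcal S_y$. This proves the claim.

By the definition of $j(Q)$, it follows that \emph{every} element of $H$ is an apex of some $\mathcal S_y$. List $H$ as $v_1,\dots,v_k$ so that $v_i$ is an apex of $\mathcal S_{y_i}$ and $y_1\geq\dots\geq y_k\geq x$. By induction, $\{v_1,\dots,v_i\}\in\mathcal S_{y_i}$. Therefore $H\in\mathcal S_x$, and we can take $G=Q[n]$ for a large $n$.
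\end{proof}

The next construction branches above the leaf that the solver ranks highest. This strategy comes from \cite[Proposition 8.12]{GPV25}, where it is used against linear extensions. Lemma~\ref{lem:cover} makes it work against arbitrary solvers.

\begin{proof}[Proof of Proposition~\ref{prop:pseudo}]
We build finite pseudo-trees $F_s$, starting from $F_0=\{0\}$. Stage $s$ has two steps.
\begin{enumerate}
\item Go through the finitely many $x\in L_{F_s}$. Whenever the current pseudo-tree has an $x$-high leaf, replace it by a lengthening given by Lemma~\ref{lem:cover} for $x$. Call the final result $G_s$.
\item Take the greatest $x\in L_{G_s}$ for which $G_s$ has an $x$-high leaf, and choose such a leaf. If there is no such $x$, choose any leaf. \emph{Split} this leaf by adding two incomparable elements above it. The result is $F_{s+1}$.
\end{enumerate}
Let $Q=\bigcup_sF_s$. New elements are only added above current leaves, so each element of $Q$ has finitely many predecessors. Thus $Q$ is a tree with arbitrarily large finite antichains, and so it has an infinite antichain. The solver therefore succeeds on $Q$. Hence there is $x\in I_Q$ such that, from some stage on, the current pseudo-tree has an $x$-high leaf.

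From then on only $x$-high leaves are split, because a leaf that is $x'$-high for some $x'\geq x$ is $x$-high. Moreover, any later leaf at or above an $x$-high leaf is $x$-high. So the number of $x$-low leaves never increases again. Choose a later stage $s$ from whose beginning this number is constant.

Let $G$ and $\alpha\geq x$ be obtained from Lemma~\ref{lem:cover} when $x$ is treated at stage $s$. As no $x$-low leaf has turned $x$-high, all $x$-high leaves of $G$ belong to $\up\out_G(\alpha)$. No split ever occurs at or above an $x$-low leaf of $G$, so the elements of $Q$ above such a leaf form a chain of type at most $\omega$. It follows that $Q\setminus\up\out_G(\alpha)$ is contained in the union of $G$ and finitely many well-orders. Since $x\in I_Q$, this contradicts \eqref{eq:safe}.
\end{proof}

The inversion lemma forces the jump in the manner of Friedberg \cite{Friedberg}.

\begin{lemma}\label{lem:invert}
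Let $z$ be an oracle. From $z'$ and a pseudo-tree $Q$ on $\N$, one can uniformly compute a partial order $P$ on $\N$ together with $(P\oplus z)'$, in such a way that:
\begin{enumerate}
\item if $Q$ is not a wqo, then neither is $P$;
\item from $z'$, $Q$ and an infinite bad sequence in $P$, one can uniformly compute an infinite bad sequence in $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Q_s=Q[s+1]$. For $q\in Q$, the set $\{a\in Q_s:a\le_Q q\}$ is a non-empty finite chain. Let $\rho_s(q)$ be its greatest element. Then $\rho_s\colon Q\to Q_s$ preserves order, fixes $Q_s$ pointwise, and satisfies
\begin{equation}\label{eq:retract}
a\le_Q q\iff a\le_Q\rho_s(q)\qquad(a\in Q_s,\ q\in Q).
\end{equation}

We build $P$ as a union of consecutive finite blocks $B_0,B_1,\dots$, together with an order-preserving map $\pi\colon P\to Q$. Let $P_s=\bigcup_{t<s}B_t$. A \emph{candidate} at stage $s$ is a finite partial order $B$ on the next unused numbers, together with an order-preserving surjection $\pi_B\colon B\to Q_s$. It determines an order on $P_s\cup B$ extending both parts: no element of $B$ is below an element of $P_s$, and
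\[ a\le b\iff\pi(a)\le_Q\pi_B(b)\qquad(a\in P_s,\ b\in B). \]
This relation is transitive because $\pi$ and $\pi_B$ preserve order. Ask $z'$ whether some candidate makes $\varphi_s^{(P_s\cup B)\oplus z}(s)$ converge, with all queries about the order confined to $P_s\cup B$. If so, use the first such candidate to define $B_s$ and to extend $\pi$. Otherwise use a copy of $Q_s$.

A positive answer clearly gives $s\in(P\oplus z)'$. Conversely, suppose that $\varphi_s^{P\oplus z}(s)$ converges using only $P_t$, where $t>s$. Then $B=P_t\setminus P_s$, with the order inherited from $P$ and the map $\rho_s\circ\pi$, is a candidate at stage $s$. By \eqref{eq:retract}, the order it determines is exactly $P_t$. So the answer was positive. The construction therefore computes $(P\oplus z)'$.

A sequence in $P$ whose terms come from strictly increasing blocks is bad if and only if its image under $\pi$ is bad. Each element of $Q$ has a preimage in almost every block, which gives (1). The blocks are finite, so an infinite bad sequence in $P$ can be thinned to one with strictly increasing blocks. This gives (2).
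\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
If $\BS\leqW^*\DS'$, then for some oracle $z$ there are Turing functionals $\Phi,\Psi$ with the following property. For every non-wqo $P$, the order $\Phi((P\oplus z)')$ is linear and ill-founded, and $\Psi((P\oplus z)',d)$ is an infinite bad sequence in $P$ for every infinite descending sequence $d$ in it. Composing with Lemma~\ref{lem:invert} yields a $z'$-computable solver that succeeds on all non-wqo pseudo-trees. This contradicts Proposition~\ref{prop:pseudo}.
\end{proof}

\section{Separating $\BS$ and $\DS$ under finite advice}\label{sec:advice}

\begin{theorem}\label{thm:advice}
For every finite family of solvers there is a non-wqo on which none of them succeeds. In particular, $\kappa_0$ is infinite.
\end{theorem}

Call $u\in P$ \emph{extendible} if $P\setminus\up u$ is not a wqo. As in \cite[Theorem 4.10]{GPV21} and \cite[Lemma 3.2]{GPV25}, a solver provides guesses for an extendible element. Given a finite partial order $F$, consider the non-empty descending sequences $\alpha$ in $L_F$ with $\out_F(\alpha)\ne\emptyset$. If there are any, choose one whose last term is greatest, and let $g(F)$ be an element of $\out_F(\alpha)$. We call the partial function $g$ the \emph{guesser} of the solver. If the solver succeeds on $P$, then for large $n$ the sequence chosen for $P[n]$ lies in $I_P$. By \eqref{eq:safe},
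\begin{equation}\label{eq:guess}
g(P[n])\text{ is defined and extendible for almost all }n.
\end{equation}

A \emph{condition} is a triple $(F,A,B)$, where $F$ is a finite partial order and $A\subsetneq B$ are downward closed subsets of $F$. A finite partial order $G$ extending $F$ is \emph{admissible} for this condition if no new element is below an element of $F$ and, for each new element, its set of predecessors in $F$ is either $A$ or $B$. We call the new element \emph{light} in the first case and \emph{heavy} in the second. The condition
\[ \bigl(G,\ A\cup\{\text{light elements}\},\ B\cup(G\setminus F)\bigr) \]
is then an \emph{extension} of $(F,A,B)$. The extension relation is transitive.

A condition is \emph{$g$-stable} if there is no admissible $G$ such that $g(G)$ is a light element. Every extension of a $g$-stable condition is $g$-stable. If stability cannot be reached, then we can defeat $g$ while leaving room for an arbitrary instance of $\BS$.

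\begin{lemma}\label{lem:context}
Suppose that some condition has no $g$-stable extension. Then there is a continuous map $R\mapsto P_R$ on partial orders such that:
\begin{enumerate}
\item if $R$ is not a wqo then neither is $P_R$, and an infinite bad sequence in $R$ can be obtained continuously from $R$ and any infinite bad sequence in $P_R$;
\item $g(P_R[n])$ is a non-extendible element of $P_R$ for infinitely many $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c_0=(F_0,A_0,B_0)$ have no $g$-stable extension. Given $R$, we define conditions $c_s=(F_s,A_s,B_s)$, each of which extends $c_0$. At stage $s$, add to $F_s$ a maximal element $r_s$ whose set of strict predecessors is
\[ B_0\cup A_s\cup\{r_t: t<s\text{ and }t\le_R s\}. \]
This set is downward closed, and its intersection with $F_0$ is $B_0$. Hence $(F_s\cup\{r_s\},A_s,B_s\cup\{r_s\})$ extends $c_0$, although it need not extend $c_s$. It is therefore not $g$-stable. Let $c_{s+1}$ be its first extension with $g(F_{s+1})\in A_{s+1}\setminus A_s$. We call the elements added by this extension \emph{auxiliary}. Put $P_R=\bigcup_sF_s$.

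Every element added after stage $s$ is above all of $A_{s+1}$. So $g(F_{s+1})$ is not extendible, which proves (2).

Each stage adds finitely many auxiliary elements. A light one is above all light auxiliary elements of earlier stages, and a heavy one is above all auxiliary elements of earlier stages. Thus the auxiliary elements form a union of two wqo's. Every infinite bad sequence in $P_R$ therefore contains infinitely many $r_s$. Finally, for $s_0<s_1<\cdots$, the sequence $(r_{s_i})_i$ is bad in $P_R$ if and only if $(s_i)_i$ is bad in $R$. Passing to numerically increasing subsequences gives both parts of (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:advice}]
We use induction on the number $k$ of solvers, the case $k=0$ being trivial. Let $g_1,\dots,g_k$ be their guessers.

Suppose first that, for some $i$, some condition has no $g_i$-stable extension. By Lemma~\ref{lem:context}(2) and \eqref{eq:guess}, the $i$-th solver succeeds on no $P_R$. Compose the other $k-1$ solvers with the continuous maps of Lemma~\ref{lem:context}(1). By the induction hypothesis, the resulting solvers all fail on some non-wqo $R$. Then all $k$ original solvers fail on $P_R$.

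Otherwise, every condition has an extension that is $g_i$-stable for all $i$ at once. We build a partial order $P$ in stages, starting from $(\{0\},\emptyset,\{0\})$. At stage $s$, extend the current condition to a condition $(F_s,A_s,B_s)$ that is $g_i$-stable for all $i$. Add two maximal elements $u_s$ and $v_s$ whose sets of strict predecessors are $A_s$ and $B_s$ respectively. Begin the next stage with the condition
\[ \bigl(F_s\cup\{u_s,v_s\},\ B_s,\ B_s\cup\{v_s\}\bigr). \]

For every element added after stage $s$, the set of its predecessors in $F_s\cup\{u_s\}$ is exactly $B_s$. This has three consequences.
\begin{itemize}
\item Each $u_s$ is maximal in $P$. So the $u_s$ form an infinite antichain.
\item Every other element belongs to some $B_s$, and so is below almost all elements. Thus only the $u_s$ are extendible.
\item Every $P[n]$ containing $u_s$ is admissible for $(F_s,A_s,B_s)$, with $u_s$ light. By stability, $g_i(P[n])$ is never $u_s$.
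\end{itemize}
So no $g_i$ ever guesses an extendible element of $P$. By \eqref{eq:guess}, all $k$ solvers fail on $P$.
\end{proof}

\begin{corollary}\label{cor:lpo}
$\BS\nleqW\lpo^k*\DS$ for every $k$.
\end{corollary}
\begin{proof}
Such a reduction computes $k$ instances of $\lpo$ from $P$ and a descending sequence $d$, and computes a bad sequence from the answers. For $j\le k$, let the $j$-th solver wait until $j$ of these instances are seen to contain a $1$, and then proceed as if the others contain none. Given $P$, let $j$ be the maximum, over all $d$, of the number of instances containing a $1$. Then the $j$-th solver succeeds on $P$. This contradicts Theorem~\ref{thm:advice}.
\end{proof}

\section{Reducing $\BS$ to $\DS$ and its jumps}\label{sec:upper}

Together with Theorems~\ref{thm:jump} and~\ref{thm:advice}, the following result proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}\
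\begin{enumerate}
\item $\BS\leqW\DS''$.
\item $\BS$ is $2$-piecewise reducible to $\DS'$.
\item $\BS$ is $\aleph_0$-piecewise reducible to $\DS$.
\end{enumerate}
\end{theorem}

A Kleene--Brouwer descending sequence approaches a path from the right. We shall arrange a tree of subsets of the given partial order so that nothing found to the right of a path can spoil the bad sequence found along it.

Fix a partial order $P$ on $\N$. Everything below is uniform in $P$. A \emph{cell} is a finite intersection of sets of the form $\up a$ or $P\setminus\up a$, given by a code for this description. In particular $P$ is a cell, and cells are uniformly $P$-computable. Two elements of a cell $C$ are \emph{incompatible in $C$} if they have no common upper bound in $C$.

\begin{definition}
Let $X$ be one of $P$, $P'$ and $P''$. An \emph{$X$-rule} is an $X$-computable procedure which, given a cell $C$, enumerates a finite or infinite list of \emph{entries}, and may later cancel some of them. The $n$-th entry consists of a cell $C_n\subseteq C$ and, optionally, a \emph{label} $\ell_n\in C$. An entry that is never cancelled is \emph{permanent}. We require:
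\begin{itemize}
\item[$(*)$] if the $n$-th entry is permanent, then no element of $C_n$ is $\geq_P$ a label $\ell_m$ with $m\geq n$, or $\geq_P$ an element of a cell $C_m$ with $m>n$.
\end{itemize}
A \emph{branch from $C$} is an infinite sequence of permanent entries, the first in the list of $C$, and each further one in the list of the cell of the previous one. It is \emph{good} if infinitely many of its entries are labelled.
\end{definition}

\begin{lemma}\label{lem:rule}
Given an $X$-rule and a cell $C$, one can uniformly $X$-compute a linear order $L$ such that:
\begin{enumerate}
\item if there is a good branch from $C$, then $L$ is ill-founded;
\item from $X$ and any infinite descending sequence in $L$, one can uniformly compute an infinite bad sequence in $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give the root of a tree the cell $C$. Let the $n$-th child of a node be listed, labelled and cancelled according to the $n$-th entry for the cell of that node, and give it the cell of that entry. Let $L$ be the set of labelled nodes of the trimmed tree, under $<_{\mathrm{KB}}$. The labelled nodes on a good branch form a descending sequence, which proves (1).

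Let $(\tau_i)_i$ be descending in $L$, and write $\ell(\tau_i)$ for the labels. The sequence converges to a path $f$, whose entries are all permanent. Fix $i$. If $\tau_i$ is a prefix of $f$, let $k$ be its length. Otherwise, let $k$ be least such that $\tau_i[k]\neq f[k]$; then $\tau_i[k]$ is a later sibling of $f[k]$, and $\ell(\tau_i)$ is its label or belongs to its cell. In both cases, $(*)$ shows that no element of the cell of $f[k]$ is $\geq_P\ell(\tau_i)$. Almost all $\tau_j$ properly extend $f[k]$, and so have their labels in that cell. Hence $\ell(\tau_i)\not\le_P\ell(\tau_j)$ for almost all $j$, and we can extract a bad sequence greedily.
\end{proof}

For a finite or infinite chain $y_0\le_P y_1\le_P\cdots$ in $C$, the \emph{layers} of $C$ are the entries
\[ C_0=C\setminus\up y_0,\qquad C_{n+1}=(C\cap\up y_n)\setminus\up y_{n+1},\qquad \ell_n=y_n. \]
They satisfy $(*)$: the cell $C_n$ is disjoint from $\up y_n$, which contains $\ell_n$ and all later cells and labels.

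\begin{lemma}\label{lem:layers}
Suppose that the chain is infinite and that every element of $C\cap\up y_0$ is below some $y_n$. If $C$ is not a wqo, then some layer is not a wqo.
\end{lemma}
\begin{proof}
Let $(b_i)_i$ be an infinite bad sequence in $C$. If no $b_i$ is in $\up y_0$, then the sequence lies in $C_0$. Otherwise $b_i\le_P y_n$ for some $i$ and $n$. Then no later term is in $\up y_n$, so all later terms lie in $C_0\cup\dots\cup C_n$.
\end{proof}

The \emph{chain process} in a cell $C$ is the following $P$-computable procedure. Search for an element $y_0\in C$. Given $y_n$, let $y_{n+1}=y_n$ if $n\notin C$, and otherwise search for a common upper bound $y_{n+1}\in C$ of $y_n$ and $n$. For non-empty $C$ there are two outcomes. If $C$ is directed, the process yields an infinite cofinal chain. If not, it \emph{gets stuck} at some $n\in C$ which is incompatible with $y_n$ in $C$.

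The interplay between directed sets and incompatible elements used below goes back to Erd\H{o}s and Tarski \cite{ET}. The use of two opposite orientations in part (2) resembles the derivation of the tree antichain theorem from $\mathsf{ADS}$ in \cite{CGP}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume that $P$ is not a wqo.

(1) Call $c\in C$ an \emph{atom} of $C$ if $C\cap\up c$ is directed. This is decidable from $P''$. Define a $P''$-rule as follows. If $C$ contains a pair of elements incompatible in $C$, take the first such pair $(a,b)$ and list $C\setminus\up a$ with label $a$. In any case, go on to search for an atom $c$ of $C$. If one is found, cancel the entry listed so far (if any), run the chain process in $C\cap\up c$, and list the layers of $C$ for the resulting chain. Requirement $(*)$ holds whether or not an atom is found.

We claim that every non-wqo cell $C$ has a permanent entry whose cell is not a wqo. If $C$ has an atom, this is Lemma~\ref{lem:layers}. If not, then $C$ has an incompatible pair and the entry $C\setminus\up a$ is permanent. Choose $u_0,w_0\geq_P b$ incompatible in $C$, then $u_1,w_1\geq_P w_0$ incompatible in $C$, and so on. The $u_i$ form an infinite antichain in $C\cap\up b\subseteq C\setminus\up a$. This proves the claim. All entries are labelled, so iterating the claim gives a good branch from $P$. Now apply Lemma~\ref{lem:rule}.

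(2) For $i\in\{0,1\}$, define a $P'$-rule as follows. Run the chain process in $C$ and list the layers as they appear. At each step, use $P'$ to check whether the process is stuck. If it is stuck at $n$, cancel all the layers, put $a_0=n$ and $a_1=y_n$, and list three last entries, in this order:
\[ C\setminus\up\{a_0,a_1\}\text{ with label }a_0;\qquad C\cap\up a_i\text{ with label }a_{1-i};\qquad C\cap\up a_{1-i}\text{ with no label}. \]
These satisfy $(*)$ because $a_0$ and $a_1$ are incompatible in $C$.

The permanent entries of the two rules have the same cells, and each such cell is labelled in at least one of the rules. If $C$ is not a wqo, then one of these cells is not a wqo, either by Lemma~\ref{lem:layers} or because the three cells cover $C$. Iterating from $P$, we obtain a sequence of cells which gives a branch for both rules. It is good for at least one of them. The two pieces are the sets of those $P$ for which the respective linear order from Lemma~\ref{lem:rule} is ill-founded.

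(3) We define two $P$-rules. Both run the chain process in $C$ and act each time some $y_n$ is found.
\begin{itemize}
\item The first rule lists the $n$-th layer. It then lists $C\cap\up y_n$ with no label, and cancels this unlabelled entry when $y_{n+1}$ is found.
\item The second rule acts only if $n\in C$. It lists $C\cap\up y_n$ with label $n$, and cancels this entry when $y_{n+1}$ is found.
\end{itemize}
In the first rule, everything listed after the $n$-th layer lies in $\up y_n$, and a permanent unlabelled entry is last in its list. In the second rule, a permanent entry is last in its list, and its label $n$ is incompatible with $y_n$ in $C$. So both rules satisfy $(*)$.

Under the first rule, a non-wqo cell $C$ again has a permanent entry that is not a wqo: either Lemma~\ref{lem:layers} applies, or finitely many permanent entries cover $C$. So there is a branch from $P$. If it is not good, then from some cell $C$ onwards it only uses entries of the form $D\cap\up y_n$, where the process in the current cell $D$ is stuck at $n$. These cells form a good branch from $C$ for the second rule.

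Let $L_0$ be the order given by Lemma~\ref{lem:rule} for the first rule and the cell $P$. Let $L_{m+1}$ be the order for the second rule and the cell with code $m$. We have shown that some $L_m$ is ill-founded. The $m$-th piece is the set of those $P$ for which $L_m$ is ill-founded.
\end{proof}

Part (3) shows that the separation of $\BS$ from $\DS$ is entirely a matter of uniformity. It also shows that the bound $k$ in Corollary~\ref{cor:lpo} cannot be removed.

\begin{corollary}
$\BS$ and $\DS$ are computably equivalent: every non-wqo $P$ computes an ill-founded linear order each of whose infinite descending sequences computes, with $P$, an infinite bad sequence in $P$. Moreover, $\BS\leqW\lpo^**\DS\leqW\CN*\DS$.
\end{corollary}
\begin{proof}
The first statement is immediate from Theorem~\ref{thm:upper}(3). For the second, apply $\DS$ to the sum $L_0+L_1+\cdots$ of the orders from its proof. A descending sequence that starts in $L_k$ eventually stays in some $L_m$ with $m\le k$. We find $m$ using $k$ instances of $\lpo$, and then apply Lemma~\ref{lem:rule}(2).
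\end{proof}

\section{Products and presentations}\label{sec:products}

We now trade the two jumps in Theorem~\ref{thm:upper}(1) for parallel products. The construction is in the spirit of the classical jump inversions for linear orders; see \cite{AJK}.

\begin{proposition}\label{prop:product}
$\DS'\equivW\DS\times\mflim$.
\end{proposition}
\begin{proof}
Clearly $\DS\times\mflim\leqW\DS*\mflim\equivW\DS'$. For the converse, we are given approximations to an ill-founded linear order $L$. We use $\mflim$ to supply their Turing jump to the backward functional. After a limit-computable renaming, we may assume that $L$ has domain $\N$. We may also assume that the approximations are linear orders $\lambda_s$ on $\{0,\dots,s\}$ such that, for each $n$, $\lambda_s[n]=L[n]$ for almost all $s$.

Let $S$ be the c.e.\ set of all $\lambda_s[n+1]$ with $n\le s$. We make $S$, together with a new root, into a tree. Suppose that $\sigma\in S$ has domain $\{0,\dots,n\}$. If $n$ has an immediate successor $m$ in $\sigma$, then the parent of $\sigma$ is $\sigma[m+1]$. Otherwise its parent is the root. Order siblings by codes that increase with the size of the domain. Let $M$ be the resulting Kleene--Brouwer order on $S$.

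Call the root and the nodes $\sigma_n=L[n+1]$ \emph{correct}. Parents of correct nodes are correct. An incorrect node has finitely many descendants, because only finitely many $\lambda_s$ extend it. The map $n\mapsto\sigma_n$ embeds $L$ into $M$, by induction on $n$. Indeed, among $\sigma_0,\dots,\sigma_n$, the node $\sigma_n$ has no children and is the rightmost child of its parent. So it comes immediately below its parent, or at the top if the parent is the root, exactly as $n$ does in $L[n+1]$. In particular, $M$ is ill-founded.

Let $(\tau_i)_i$ be descending in $M$. It converges to a path $f$, which must consist of correct nodes. Using $L$, compute the deepest correct node $\tau_i^\circ$ among $\tau_i$ and its ancestors. For each $i$ there is $k$ with $f[k]<_{\mathrm{KB}}\tau_i$. Almost all $\tau_j$ extend the correct node $f[k]$, and for those $j$,
\[ \tau_j^\circ\le_{\mathrm{KB}}f[k]<_{\mathrm{KB}}\tau_i\le_{\mathrm{KB}}\tau_i^\circ. \]
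So we can extract a descending sequence of nodes $\sigma_n$, which gives a descending sequence in $L$.
\end{proof}

\begin{corollary}\label{cor:products}
$\BS\nleqW\DS\times\mflim$, but $\BS\leqW\DS\times\DS\times\mflim\leqW\DS^3$. Hence $\BS^*\equivW\DS^*$ and $\widehat{\BS}\equivW\widehat{\DS}$.
\end{corollary}
\begin{proof}
The non-reduction follows from Theorem~\ref{thm:jump} and Proposition~\ref{prop:product}. For the reduction, Theorem~\ref{thm:upper}(1) and Proposition~\ref{prop:product} give
\begin{align*}
\BS\leqW\DS'*\mflim&\equivW(\DS\times\mflim)*\mflim\leqW(\DS*\mflim)\times(\mflim*\mflim)\\
&\leqW\DS'\times\DS'\equivW\DS\times\DS\times\mflim.
\end{align*}
Here we used that $\mflim$ is single-valued, that $\mflim\leqW\DS$, and that $\mflim\times\mflim\equivW\mflim$. The equivalences now follow from $\DS\leqW\BS\leqW\DS^3$.
\end{proof}

Next we turn to \cite[Corollaries 5.4, 5.13 and 5.16]{GPV21}, whose proofs relied on the mistaken equivalence of $\BS$ and $\DS$. We need the jump inversion theorem of Brattka, H\"olzl and Kuyper \cite{BHK}: if $f'\leqW g'$ relative to an oracle $z$, then $f\leqW g$ relative to $z'$.

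\begin{corollary}\label{cor:coded}
Let $j,k\geq1$.
\begin{enumerate}
\item $\coded{\bD^0_j}{\BS}\leqW\coded{\bD^0_k}{\DS}$ if and only if $k\geq j+2$. In particular, $\coded{\bD^0_k}{\DS}\leW\coded{\bD^0_k}{\BS}$.
\item $\coded{\bP^0_k}{\BS}\nleqW\coded{\bD^0_{k+1}}{\DS}$.
\item $\coded{\bD^1_1}{\BS}\equivW\coded{\bD^1_1}{\DS}$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:upper}(1), $\BS*\mflim^{[m]}\leqW\DS*\mflim^{[m+2]}$ for all $m$. If we had $\BS^{(m)}\leqW\DS^{(m+1)}$, then inverting $m$ jumps would give $\BS\leqW^*\DS'$, contrary to Theorem~\ref{thm:jump}. This proves (1). Part (2) follows, since $\coded{\bD^0_k}{\BS}\leqW\coded{\bP^0_k}{\BS}$.

For (3), recall that $\UC$ computes both $\mflim$ and the characteristic function of a set given by a $\bD^1_1$-code, and that it is closed under compositional product \cite{BGP,KMP}. Moreover, $\coded{\bD^1_1}{\DS}\equivW\DS*\UC$ by \cite[Proposition 5.15]{GPV21}. Therefore
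\[ \coded{\bD^1_1}{\BS}\leqW\BS*\UC\leqW\DS*\mflim^{[2]}*\UC\equivW\DS*\UC\equivW\coded{\bD^1_1}{\DS}. \]
The converse reduction is trivial.
\end{proof}

By Corollary~\ref{cor:products}, the least $k$ with $\BS\leqW\DS^k$ is $2$ or $3$. We have not been able to decide which.

\begin{question}
Is $\BS\leqW\DS\times\DS$?
\end{question}

\section{Antichains in trees from descending sequences}\label{sec:trees}

The problem $\BStree$ takes a tree $T\subseteq\N^{<\N}$ of infinite width and returns an infinite antichain in $T$. By \cite[Proposition 8.12]{GPV25}, it cannot be reduced to $\DS$ by computing a linear extension of $T$. By Proposition~\ref{prop:pseudo}, no reduction works for all pseudo-trees. Nevertheless, there is one for trees.

\begin{theorem}\label{thm:trees}
$\BStree\leW\DS$.
\end{theorem}
\begin{proof}
Strictness holds because $\mflim\leqW\DS$, while the deterministic part of $\BStree$ is trivial \cite[Corollary 8.3]{GPV25}. We construct the reduction.

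Enumerate the vertices of $T$ as $v_0,v_1,\dots$. A vertex is \emph{thin} if its extensions in $T$ form a chain; not being thin is c.e.\ in $T$. Define a finite or infinite sequence $t$ by letting $t(n)$ be the first thin vertex incomparable with $t(0),\dots,t(n-1)$, if there is one. A \emph{spare} for a finite antichain $w$ is a vertex incomparable with all terms of $w$. Every finite antichain of thin vertices has a spare, because the vertices comparable with a given thin vertex form a chain and $T$ has infinite width. The plan is to guess $t$ while always keeping a spare.

We list a tree of \emph{ordinary} nodes and \emph{signal} nodes, each carrying a finite antichain of $T$ that has a spare. The root is ordinary and carries the empty sequence. At an ordinary node $\nu$ carrying $w$, we examine $v_0,v_1,\dots$ one at a time. We \emph{discard} $v_k$ at once if it is comparable with a term of $w$, and otherwise as soon as we see that it is not thin. Only then do we pass to $v_{k+1}$.
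\begin{itemize}
\item If we find a spare for $w\cat v_k$ before discarding $v_k$, we list the ordinary node $\nu\cat(k+1)$, carrying $w\cat v_k$. We cancel it if $v_k$ is discarded.
\item When we discard $v_k$, we list the signal node $\nu\cat0^{k+1}$, carrying $w$. Signal nodes are never cancelled and generate no nodes of their own.
\end{itemize}

The ordinary nodes with no cancelled prefix form a chain $\nu_0,\nu_1,\dots$, in which $\nu_n$ carries $t[n]$. If $t(n)$ is defined, then $\nu_{n+1}$ is the rightmost child of $\nu_n$, and only finitely many signal nodes $\nu_n\cat0^k$ are listed. If $t$ has finite length $n$, then every vertex is discarded at $\nu_n$. So the trimmed tree has exactly one infinite path, namely $\bigcup_n\nu_n$ if $t$ is infinite, and $\nu_n\cat0^\omega$ if $t$ has length $n$.

Apply $\DS$ to the Kleene--Brouwer order of the trimmed tree. By Lemma~\ref{lem:KB}, any solution has the following form.
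\begin{itemize}
\item If $t$ is infinite, it consists of infinitely many of the $\nu_m$.
\item If $t$ has length $n$, it consists of nodes $\nu_m$ and extensions of $\nu_n$, and it contains a signal node. Every signal node in it extends $\nu_n$.
\end{itemize}
In particular, each of its nodes carries a prefix or an extension of $t$.

The backward functional reads the solution and maintains its output $w$, which is initially empty. Whenever a node carries an extension of $w$, it replaces $w$ by that extension. If $t$ is infinite, the output is the infinite antichain $t$.

If $t$ is finite, the functional eventually processes a signal node, and it then stops reading. At this point $w$ extends $t$ and has a spare. Search for a spare $r$. No extension of $r$ is thin, for such a vertex would be incomparable with all terms of $t$, and $t$ would be longer. So we can search for incomparable extensions $u_0,r_0$ of $r$, then for incomparable extensions $u_1,r_1$ of $r_0$, and so on. Appending $u_0,u_1,\dots$ to $w$ yields an infinite antichain in $T$.
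\end{proof}

\end{document}
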